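\documentclass[a4paper,USenglish]{lipics-v2019}
\usepackage[utf8]{inputenc}
\hideLIPIcs
\nolinenumbers

\theoremstyle{plain}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Refine}{\textsc{Refine}}

\title{Maximal Independent Sets of Dynamic Unit Squares: A Proof without Range Searching}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Maximal Independent Sets of Dynamic Unit Squares}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Maximal Independent Set, Dynamic Algorithms, Unit Squares, Map Labeling}

\begin{document}
\maketitle

\begin{abstract}
When labels of a common size appear on a map and disappear from it, one wants to display an overlap-free selection to which no further label can be added. This is the maximal independent set (MIS) problem for a dynamic set of unit squares. A theorem of Bhore, Li, and N\"ollenburg states that it can be solved deterministically with $O(\log n\log\log n)$ update time and $O(n)$ space. Their proof rests on two-dimensional range trees with dynamic fractional cascading.

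We give a short proof that needs no geometric data structure. Its only tools are a balanced search tree and linear-time selection. The update time improves to $O(\log n)$ and is amortized, as it is for the range trees cited in the original proof. The space is $O(n)$. The same argument gives the same bounds for unit hypercubes in every fixed dimension.
\end{abstract}

\section{Introduction}
In \textsc{Map Labeling}, a set of candidate labels is given, and some of them are to be displayed without overlaps. Icons and symbols of a common size can be modeled, after scaling, by axis-parallel unit squares. A set of squares is \emph{independent} if its members are pairwise disjoint, and it is a \emph{maximal independent set} (MIS) if, in addition, every other candidate intersects one of them. In the \emph{fully dynamic} problem, candidates are inserted and deleted one at a time, and an MIS must be available after each update.

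The difficult event is the deletion of a selected square, after which we must find out whether some candidate has become free. Four selected squares can enclose an arbitrarily small rectangle of free positions. An algorithm that never withdraws a selected square is therefore led to orthogonal range searching. We avoid this by exploiting the freedom to choose which MIS to maintain.

\subparagraph*{\textbf{Related Work.}}
In a graph of maximum degree $\Delta$, an MIS can be maintained with $O(\Delta)$ amortized update time~\cite{AOSS}, but for $n$ squares $\Delta$ can be $n-1$. Bhore, Li, and N\"ollenburg~\cite[Theorem~4]{BLN} state a deterministic bound of $O(\log n\log\log n)$ update time and $O(n)$ space for unit squares. They cut the region freed by a deletion into a constant number of rectangles and search these with the range trees of Mehlhorn and N\"aher~\cite{MN}. Most of the work lies in that data structure, which combines weight-balanced trees, dynamic fractional cascading, and a union-split-find structure. With the word-RAM structure of Chan and Tsakalidis~\cite{CT}, they also obtain $O(\log n/\log\log n)$ amortized time, for which they state no space bound. We know of no other proof of their theorem. Further work on dynamic geometric independent sets~\cite{BCIK,BC,BNTW,HNW} approximates the maximum cardinality and does not require maximality.

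Several of our ingredients are standard. Grids whose cells are cliques are used in~\cite[Section~4]{BLN} and~\cite{BNTW}. Grouping updates by the digits of a counter is the logarithmic method of Bentley and Saxe~\cite{BS}, and periodic restarting is global rebuilding~\cite{Overmars}. A hierarchy of geometrically shrinking instances occurs, for example, in Eppstein's offline algorithm for minimum spanning trees~\cite{Eppstein}. Finally, passing to large subsets that are completely adjacent or completely non-adjacent is in the spirit of the Ramsey-type theorem of Alon et al.~\cite{APPRS}. What we need of these ideas is proved below.

\subparagraph*{\textbf{Results and Organization.}}
After fixing notation in Section~\ref{sec:model}, we show in Section~\ref{sec:mis} how to maintain an MIS of unit squares deterministically with $O(\log n)$ amortized update time and $O(n)$ space. In place of range searching we use one comparison of coordinates (Lemma~\ref{lem:wing}) and the pigeonhole principle.

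Two remarks make the comparison with~\cite{BLN} precise. First, their theorem does not qualify its update time, and their experimental section calls it worst-case. However, the update bounds of~\cite{MN}, on which their proof relies, are amortized; worst-case fractional cascading is a later result~\cite{DR}. We prove the theorem in the amortized sense and do not obtain a worst-case bound. Second, a range tree keeps each point in $\Theta(\log n)$ lists, so we can derive only $O(n\log n)$ space from their argument. The proof below attains the stated $O(n)$.

\section{Model and Notation}\label{sec:model}
We represent each square by its center. Let $P$ be the current set of centers, and let $n\ge2$ bound its size at all times; the algorithm need not know $n$. Every insertion creates a new point, even if its coordinates have occurred before. Two points are \emph{adjacent} if their squares intersect, i.e., if they differ by at most $1$ in each coordinate. In particular, a point is adjacent to itself. A nonempty set $A$ \emph{covers} a point $q$ if $q$ is adjacent to \emph{every} point of $A$. The point $q$ \emph{avoids} $A$ if it is adjacent to no point of $A$.

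A \emph{cell} is a set $[x,x+1)\times[y,y+1)$ with $x,y\in\mathbb Z$. The distance between two cells is the $L_\infty$-distance between their lower left corners. Points of the same cell are adjacent, and points of cells at distance at least $2$ are not. For $i\in\mathbb Z$, the cell with corner $(x,y)$ is \emph{active at level $i$} if
\[
(x\bmod 3)+3\,(y\bmod 3)\equiv i \pmod 9 .
\]
Such a cell and its eight neighbors form an \emph{$i$-block}. For each $i$, the $i$-blocks tile the plane. Each cell is active at one of any nine consecutive levels.

As usual for grid algorithms, arithmetic, comparisons, and finding the cell of a point take constant time. A point to be deleted is given by a pointer; otherwise a search tree finds it in $O(\log n)$ time. We use the fact that the $s$ smallest of $m$ numbers can be selected deterministically in $O(m)$ time~\cite{BFPRT}.

\section{An Algorithm for Dynamic Maximal Independent Set}\label{sec:mis}
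In this section, we postpone the choice of individual squares. We first choose \emph{teams} of interchangeable points, each within one cell, because a large team survives many deletions. Points not yet known to be covered by a team are kept on \emph{waiting lists}. From one level to the next, the teams shrink by a constant factor, and so does the bound on the length of the lists. At the last level, the teams are single points and no point is waiting.

We begin with the way in which a team shrinks. Let $s\ge1$ and let $A$ be a set of at least $5s$ points. Its four \emph{wings} are its $s$ leftmost, $s$ rightmost, $s$ lowest, and $s$ highest points, with ties broken arbitrarily. Its \emph{core} is any set of $s$ points of $A$ that lie in no wing. We also allow $|A|=s=1$, in which case the wings and the core all equal $A$.

\begin{lemma}\label{lem:wing}
Every point $q$ is covered by the core of $A$ or avoids a wing of $A$.
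\end{lemma}
\begin{proof}
Suppose that $q$ is not adjacent to a point $z$ of the core. By symmetry, assume $q_x>z_x+1$. Every point $w$ of the left wing has $w_x\le z_x$, and hence $q_x>w_x+1$.
\end{proof}

Comparing $q$ with the bounding box of the core thus shows in constant time that $q$ is covered, or else names a wing that $q$ avoids.

\medskip
\noindent\underline{\textsc{Levels:}}
Until the proof of Theorem~\ref{thm:main}, we assume that $P$ is initially empty and that there are at most $2n+1$ updates. Each cell $c$ keeps a log of the updates that have occurred in it. Let $t_c$ be their number. The levels are the integers $i\ge-9$.
\begin{itemize}
\item For $i\ge0$, let $s_i=5\cdot6^i$, and let $P_i(c)$ be the set of points in $c$ after its first $6^i\lfloor t_c/6^i\rfloor$ updates.
\item For $i<0$, let $s_i=1$ and $P_i(c)=P_0(c)=P\cap c$.
\end{itemize}
The updates that lead from $P_{i+1}(c)$ to $P_i(c)$ form \emph{batch $i$} of $c$. This batch has at most $s_i$ updates, and it is empty if $i<0$.

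At level $i$, each cell $c$ has a waiting list $W_i(c)\subseteq P_i(c)$ and at most one team, which is a nonempty subset of $P_i(c)$. If $6^i>t_c$, then $P_i(c)=\emptyset$, so $c$ has no team and no waiting point. In particular, all sufficiently high levels are empty. Level $i$ is obtained by copying level $i+1$ and applying the following procedure to each $i$-block.

\medskip
\noindent\underline{\textsc{Refine:}}
Let $c$ be the active cell of the block, and let $s=s_i$.
\begin{enumerate}
\item Apply batch $i$ of each of the nine cells. An inserted point joins the waiting list of its cell. A deleted point leaves any team or waiting list that contains it.
\item Compute the wings and the core of each team in the block. Let $F$ be the set of waiting points of $c$ that none of these cores covers.
\item If $|F|\le4^8(s-1)$, replace each team in the block by its core, and set $W_i(c)=F$.
\item Otherwise, choose one wing of each team in the block, and $s$ points of $F$ that avoid all the chosen wings. Replace each team by its chosen wing, make these $s$ points the team of $c$, and set $W_i(c)=\emptyset$.
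\end{enumerate}

\begin{lemma}\label{lem:inv}
The procedure can always be carried out, and at each level $i$ the following hold.
\begin{itemize}
\item[(a)] Each team has exactly $s_i$ points, and points of different teams are not adjacent.
\item[(b)] Each point of $\bigcup_c P_i(c)$ is waiting or is covered by a team.
\end{itemize}
\end{lemma}
\begin{proof}
Both claims hold at the empty levels, and we proceed by downward induction. Consider a team after Step~1. If $i\ge0$, it has at least $s_{i+1}-s_i=5s_i$ points. If $i=-1$, it has $s_0=5s_i$ points. If $i<-1$, it is a single point and $s_i=1$. So its wings and core are defined.

In Step~4 we have $F\ne\emptyset$. Hence $c$ has no team, as the core of that team would cover all of $c$. The block therefore has at most eight teams, and there are at most $4^8$ ways to choose one wing of each. By Lemma~\ref{lem:wing}, each point of $F$ avoids all the wings of some choice. As $|F|>4^8(s-1)$, some choice is shared by $s$ points, as required.

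Thus every team of level $i+1$ is replaced by a subset of size $s_i\ge1$. These subsets remain mutually non-adjacent, and each still covers all that its team covered. A new team in $c$ is non-adjacent to the teams of its block by construction, and all other teams lie in cells at distance at least $2$ from $c$. This proves~(a).

For~(b), inserted points start on a waiting list. Unless it is deleted, a point leaves the list only in Step~3, where a core covers it and becomes a team, or in Step~4, where the new team of its own cell covers it.
\end{proof}

\begin{observation}\label{obs:size}
Every cell $c$ has $|W_i(c)|=O(s_i)$ for all $i$, and $W_{-9}(c)=\emptyset$.
\end{observation}
\begin{proof}
The cell is active at some level $j$ with $i\le j\le i+8$, and there $|W_j(c)|\le4^8(s_j-1)$. Any further points of $W_i(c)$ come from the batches $j-1,\dots,i$. The first claim follows since $s_j\le6^8s_i$. If $i=-9$, then $s_j=1$ and these batches are empty.
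\end{proof}

\begin{lemma}\label{lem:mis}
The union $M$ of the teams of level $-9$ is an MIS of $P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inv}(a), these teams are single, pairwise non-adjacent points of $P$. No point is waiting, so by Lemma~\ref{lem:inv}(b) every point of $P$ is adjacent to one of them.
\end{proof}

\noindent\underline{\textsc{Insertion/Deletion:}}
We append the update to the log of its cell $c$, which increases $t_c$ by one. The \emph{height} of the update is the largest $h$ such that $6^h$ divides the new value of $t_c$. For $i=h,h-1,\dots,-9$, we consider the $i$-blocks that contain a cell within distance $2(h-i)$ of $c$. We recompute level $i$ on each of them from level $i+1$ by \Refine.

This reaches every block whose input has changed. Indeed, the only batches that change belong to $c$ and to levels at most $h$. Moreover, the cells rewritten at level $i$ lie within distance $2(h-i)+2$ of $c$, which is the radius used at level $i-1$. So every level is again obtained from the one above it by \Refine, and Lemma~\ref{lem:mis} applies.

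\begin{theorem}\label{thm:main}
There is a deterministic algorithm that maintains a maximal independent set of unit squares under insertions and deletions with $O(\log n)$ amortized update time and $O(n)$ space.
\end{theorem}
\begin{proof}
It remains to bound the space and the time. We keep the cells with $t_c>0$ in a balanced search tree. Each stores its log in a growing array, together with its teams and waiting lists for $-9\le i\le\log_6t_c$. By Lemma~\ref{lem:inv}(a) and Observation~\ref{obs:size}, their sizes add up to $O(t_c)$. The total space is therefore $O(n)$. The set $M$ is kept in a doubly linked list, which is edited whenever a team of level $-9$ changes.

A deleted point is marked with the position of its deletion in the log, so that Step~1 is a scan of the teams, lists, and batches of the block. Steps~2--4 need a constant number of selections and scans. Including the search for the nine cells, \Refine{} thus takes $O(s_i+\log n)$ time at level $i$. An update of height $h$ recomputes $O((h-i+1)^2)$ blocks at level $i$, and so it takes time
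\[
O\Bigl(\sum_{i=-9}^{h}(h-i+1)^2(s_i+\log n)\Bigr)=O\bigl(6^h+(h+1)^3\log n\bigr).
\]
Among the first $m\le2n+1$ updates, at most $\sum_ct_c/6^h=m/6^h$ have height $h$. Together, these $m$ updates take time
\[
O\Bigl(\sum_{0\le h\le\log_6m}\frac{m}{6^h}\bigl(6^h+(h+1)^3\log n\bigr)\Bigr)=O(m\log n).
\]

Finally, we divide an arbitrary update sequence into phases. A phase that begins with $k$ points discards the old structure, inserts these points into an empty one, and then serves the next $k+1$ updates. This makes at most $2k+1\le2n+1$ operations, as assumed above. The next phase begins with at most $2k+1$ points, and we charge their reinsertion to the $k+1$ updates just served. Hence $N$ updates take $O(N\log n)$ time, in addition to $O(k\log n)$ preprocessing time if there are $k$ squares initially.
\end{proof}

Nothing in the proof is special to the plane.

\begin{corollary}
For every fixed $d$, the bounds of Theorem~\ref{thm:main} hold for axis-parallel unit hypercubes in $\mathbb R^d$. The maintained set is a $2^d$-approximate maximum independent set.
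\end{corollary}
\begin{proof}
Use $2d$ wings, blocks of $3^d$ cells, and $3^d$ negative levels, with each cell active once in every $3^d$ levels. Replace the constants $5$, $6$, and $4^8$ by $2d+1$, $2d+2$, and $(2d)^{3^d-1}$. An update of height $h$ then recomputes $O((h-i+1)^d)$ blocks at level $i$, and the same summation gives $O(m\log n)$. For the last claim, every hypercube of the input contains a corner of a selected one, and disjoint hypercubes contain different corners.
\end{proof}

\section{Conclusions}
We have shown that an MIS of dynamic unit squares can be maintained in logarithmic amortized time and linear space without any range queries. The constants were chosen to keep the proof short. They are large, and we make no claim of practical efficiency. It is natural to ask (i) whether the update time can be made worst-case while the space stays linear, and (ii) whether teams give comparable bounds for unit disks, where Lemma~\ref{lem:wing} does not apply.

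\end{document}
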